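\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}
{\theorembodyfont{\rm}
  \newtheorem{defi}{Definition}[section]
  \newtheorem{rem}[defi]{Remark}
  \newtheorem{exa}[defi]{Example}}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\GF}{{\mathrm{GF}}}
\newcommand{\GL}{{\mathrm{GL}}}
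\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\ol}{\overline}
\newenvironment{proof}
  {\begin{trivlist} \item {\sl Proof:}}
  {\/ $\square$ \end{trivlist}}

\begin{document}
\title{Distant-Preserving Mappings of\\ Projective Lines over Matrix Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Blunck and Havlicek showed that every distant-preserving bijection between
projective lines over rings of $2\times2$-matrices comes from a collineation or
a correlation, and they asked whether this remains true for larger matrices. We
prove that it holds for $3\times3$-matrices over arbitrary skew fields, even for
surjections, and that it fails for $n\times n$-matrices whenever $n\ge4$. The
same bound governs their description of the bijective morphisms of generalized
chain geometries.
\end{abstract}
\parskip .8mm
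\parindent0cm

\section{Introduction}

Let $R$ and $R'$ be the rings of $n\times n$-matrices, $n\ge2$, over fields $K$
and $K'$. The points of the projective line $\PP(R)$ can be identified with the
$n$-dimensional subspaces of $K^{2n}$, and two points are {\em distant} exactly
if the subspaces are complementary (see \cite{BH1}, Remark 4.1). A mapping
$\PP(R)\to\PP(R')$ is {\em distant-preserving} if it takes distant points to
distant points.

For $n=2$, Blunck and Havlicek proved in \cite{BH2}, Theorem 5.1, that each
distant-preserving bijection is induced by a collineation or a correlation. From
this they obtained all bijective morphisms of the generalized chain geometries
over these rings (\cite{BH2}, Theorem 5.3). Their proof uses results of Brauner
\cite{Bra} and Havlicek \cite{Hav} on lines. As they point out, Huang's theorem
\cite{Hua} on adjacency does not provide a substitute for larger $n$. In
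\cite{BH3} they settled all $n$ under the assumption that the inverse mapping is
distant-preserving too, and they closed that paper by asking whether this
assumption can be dropped. For line sets of projective spaces of different
dimensions, a bijection preserving intersection in one direction only was found
by Kreuzer \cite{Kre}.

We show that {\em the two theorems of \cite{BH2} hold for all pairs of fields
if, and only if, $n\le3$}. For $n\le3$ injectivity need not be assumed (Theorems
\ref{main} and \ref{chains}). For each $n\ge4$ there are counterexamples, with
commutative fields (Theorem \ref{counter} and Example \ref{GF2}). In particular,
the question of \cite{BH3} has a negative answer.

Both halves depend on how many subspaces can be met simultaneously by a further
one. Section 2 introduces this point of view. In Section 3 we classify the sets
of mutually intersecting planes of $K^6$ which contain a transversal to any five
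planes. This yields the positive result in Section 4. In Section 5 we show that,
over a rational function field, a subspace meets only few generic subspaces, and
we derive the counterexamples. Section 6 deals with chain geometries.

In our counterexamples $K$ and $K'$ are not isomorphic. If $K=K'$ is finite or
algebraically closed, the answer is positive for all $n$ (Proposition
\ref{closed}). We do not decide the case $K=K'$, $n\ge4$, for other fields.

Fields need not be commutative, except that algebraically closed fields are
understood to be so. Dimensions of subspaces are vector space dimensions.
{\em Points, lines, planes} and {\em solids} of a vector space are its subspaces
of dimension $1,2,3$ and $4$. Mappings are mostly written as exponents.

\section{Transversals}

Let $\cG$ be the set of $n$-dimensional subspaces of the left vector space
$V=K^{2n}$, and define $V'$ and $\cG'$ likewise over $K'$. Two subspaces
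{\em meet} if their intersection is not $0$. So two elements of $\cG$ meet
exactly if they are not distant, or, equivalently, if they lie in a common
hyperplane. Passing to annihilators in the dual space preserves this relation.
Hence each of our statements has a dual.

For subspaces $A,B$ we put
\[
 [A,B]=\{Z\in\cG\mid A\subset Z\subset B\},\qquad
 [A\rangle=[A,V],\qquad \langle B]=[0,B].
\]
The sets $[p\rangle$, with $p$ a point, are the {\em stars}, and the sets
$\langle H]$, with $H$ a hyperplane, are the {\em dual stars}.

\begin{defi}
A {\em transversal} of $\cS\subset\cG$ is an element of $\cG$ that meets all
elements of $\cS$. The set of these transversals is denoted by $\cS^\perp$. We
call $\cS$
\begin{enumerate}
\item {\em intersecting}, if $\cS\subset\cS^\perp$;
\item {\em $k$-rich}, if any $k$ elements of $\cG$ have a transversal in $\cS$.
\end{enumerate}
\end{defi}

If $A\subset B$, $\dim A=n-1$ and $\dim B=n+1$, then $\ell=[A,B]$ is a
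{\em pencil}. An element $Z\in\cG$ which meets two elements of $\ell$ meets all
of them, and
\begin{equation}\label{pencil}
 Z\in\ell^\perp\iff Z\cap A\ne0\ \mbox{ or }\ Z+B\ne V.
\end{equation}
Indeed, if both conditions on the right fail, then $Z\cap B$ is a point outside
$A$, which lies on just one element of $\ell$. The converse is clear.

Suppose that $K$ is infinite. A subspace $U$ is {\em general} with respect to a
subspace $W$ if $U\cap W=0$ or $U+W=V$. This notion is self-dual. As $V$ is not a
finite union of proper subspaces, one can build, vector by vector, a complete
flag whose members are general with respect to finitely many given subspaces. A
pencil $[A,B]$ is called general if $A$ and $B$ are.

If $\dim A\ge n-1$ or $\dim B\le n+1$, we call $[A,B]$ a {\em linear set}. It is a
projective space, and each $Y^\perp$ intersects it in a subspace. Given finitely
many non-empty linear sets, we can choose $Y$ distant to one element of each,
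which lowers all their dimensions. So, for infinite $K$, {\em a finite union of
linear sets of projective dimension less than $k$ is not $k$-rich}. In
particular, $1$-rich sets are infinite.

\begin{lem}\label{rich}
\begin{enumerate}
\item If $\dim A=n-1$, then $[A\rangle$ is $n$-rich.
\item If $n=3$, then each star is $5$-rich.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Given $Y_1,\dots,Y_n\in\cG$, choose hyperplanes $H_i\supset A+Y_i$. Their
intersection contains an element of $[A\rangle$, and this meets each $Y_i$.

(b) Through each point $p$ there is a line meeting two given planes $Y_1,Y_2$.
This is clear if $p$ is on one of them. Otherwise take a line through $p$ in
$(p+Y_1)\cap(p+Y_2)$. Now apply (a) to this line.
\end{proof}

Let $\alpha:\cG\to\cG'$ be a distant-preserving surjection. If $X^\alpha$ meets
$Y^\alpha$, then $X$ meets $Y$. Hence {\em the preimage of an intersecting set is
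intersecting, and the preimage of a $k$-rich set is $k$-rich}. For a subspace
$A'$ of $V'$ we write $\cF(A')$ for the preimage of $[A'\rangle$. The next result
shows that it suffices to control one such preimage. A criterion of the same kind
for lines is \cite{Hav}, Theorem 2.

\begin{prop}\label{good}
Assume that for some $A'$ of dimension $n-1$ the set $\cF(A')$ lies in a set
$[A\rangle$ with $\dim A=n-1$, or in a set $\langle B]$ with $\dim B=n+1$. Then
$\alpha$ is bijective and $\alpha^{-1}$ is distant-preserving.
\end{prop}
\begin{proof}
Replacing $V$ by its dual if necessary, we may assume the first alternative. Call
an $(n-1)$-dimensional $A'$ {\em good} if $\cF(A')\subset[A\rangle$ for some $A$
of dimension $n-1$. Dually, an $(n+1)$-dimensional $B'$ is good if the preimage
of $\langle B']$ lies in $\langle B]$ for some $B$ of dimension $n+1$.

Let $A'$ be good. Take $Z\in[A\rangle$ and $Y_1\in\cG$ such that $Y_1$ meets $Z$
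but not $A$. Choose $Y_2,\dots,Y_n\in\cG$, not meeting $A$, such that the $n$
hyperplanes $A+Y_i$ intersect in $Z$. By Lemma \ref{rich}, some $X'\in[A'\rangle$
meets all $Y_i^\alpha$. Each preimage of $X'$ contains $A$ and meets all $Y_i$,
so it equals $Z$. Thus $Z^\alpha$ contains $A'$, meets $Y_1^\alpha$, and has no
preimage other than $Z$.

It follows that $\alpha$ maps $[A\rangle$ bijectively onto $[A'\rangle$. Moreover,
if $Y\cap A=0$, then an element $Z\in[A\rangle$ meets $Y$ exactly if $Z^\alpha$
meets $Y^\alpha$. Hence
\begin{equation}\label{hyper}
 Y^\alpha\cap A'=0\quad\mbox{and}\quad [A,A+Y]^\alpha=[A',A'+Y^\alpha].
\end{equation}
So we have a bijection between two $n$-dimensional projective spaces which maps
hyperplanes onto hyperplanes. It maps subspaces onto subspaces, and maximal
chains of subspaces to maximal chains, so it is a collineation. In particular it
gives a one-to-one correspondence between the hyperplanes $H\supset A$ and the
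hyperplanes $H'\supset A'$.

Let $H$ and $H'$ correspond, and let $W^\alpha\subset H'$. By (\ref{hyper}), $W$
meets every complement of $A$ in $H$. This forces $W\subset H$, for otherwise $A$
and $W\cap H$ would have a common complement in $H$. Therefore the preimage of
$\langle H']$ spans $H$, so that $H$ is determined by $H'$ alone. Intersecting
hyperplanes, we see that each $(n+1)$-dimensional $B'\supset A'$ is good. Dually,
each $(n-1)$-dimensional subspace of a good $B'$ is good. Repeating these two
steps shows that all $A'$ are good. In particular $\alpha$ is injective.

Finally, let $Z_1,Z_2\in\cG$ lie in a hyperplane $H$. Choose $(n-1)$-dimensional
subspaces $A_i'\subset Z_i^\alpha$. With respect to $A_i'$, the hyperplane $H$
corresponds to a hyperplane $H_i'\supset Z_i^\alpha$. Now $H_1'\cap H_2'$ contains
an $(n-1)$-dimensional subspace, with respect to which both $H_1'$ and $H_2'$
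correspond to $H$. So $H_1'=H_2'$, and $Z_1^\alpha$ meets $Z_2^\alpha$.
\end{proof}

\section{Intersecting planes}

In this section $n=3$ and $K$ is infinite. Besides stars and dual stars we need
three further kinds of intersecting sets. For a plane $C$, a point $p$ in a solid
$S$, and a line $L$ in a hyperplane $H$, let
\begin{align*}
 \cE(C)&=\{Z\in\cG\mid\dim(Z\cap C)\ge2\},\\
 \cH(p,S)&=\langle S]\cup\{Z\in[p\rangle\mid\dim(Z\cap S)\ge2\},\\
 \cH^*(H,L)&=[L\rangle\cup\{Z\in\langle H]\mid Z\cap L\ne0\}.
\end{align*}
The first kind is self-dual, and the other two are dual to each other. Over
finite fields these five kinds are known as the largest maximal intersecting sets
of planes (\cite{BBS}, Section 6; see also \cite{DB}). For irreducible families
over the complex numbers see Morin \cite{Mor}. Over an arbitrary skew field we
can use neither counting nor the dimension of varieties, and the following notion
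takes their place.

\begin{defi}
A set of planes is {\em thin} if it is contained in a finite union of sets
\begin{equation}\label{thin}
 [p\rangle\cap\{Z_1,Z_2\}^\perp,\quad\mbox{where $Z_1+p$ and $Z_2+p$ are
 distinct solids,}
\end{equation}
and of their duals. A {\em pencil section} is a set $[p\rangle\cap[A,B]^\perp$,
where $[A,B]$ is a pencil and $p$ is a point not in $B$, or the dual of such a
set.
\end{defi}

Pencil sections are thin. If $p\subset C$, then $[p\rangle\cap\cE(C)$ lies in a
pencil section: take for $A$ a line of $C$ not through $p$. Hence so does
$[L\rangle$ for each line $L$. Dually, $\langle H]\cap\cE(C)$ with $C\subset H$,
and $\langle S]$ for each solid $S$, lie in pencil sections.

We study a star $[p\rangle$ in the $5$-dimensional space $V/p$, writing
$\ol U=(U+p)/p$. The planes of the star become the lines of $V/p$. If
$p\not\subset B$ and $Z\in[p\rangle$, then (\ref{pencil}) says that
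\begin{equation}\label{quot}
 Z\in[A,B]^\perp\iff\ol Z\mbox{ meets the line $\ol A$ or lies in the solid
 $\ol B$.}
\end{equation}
If $U$ is general with respect to $p$ and to $W\supset p$, then $\ol U$ is general
with respect to $\ol W$. So one choice of a flag in $V$ can be made general with
respect to finitely many subspaces of finitely many quotients $V/p$, and at the
same time satisfy the dual requirements. For this reason we only write down the
conditions needed for one star in the next two proofs.

\begin{lem}\label{finite}
Let $\cU$ be a finite union of pencil sections and let $Y\in\cG$. Then there are
pencils $\ell_2,\ell_3$ such that $\cU\cap\ell_2^\perp\cap\ell_3^\perp$ is finite
and $Y\notin\ell_2^\perp$.
\end{lem}
\begin{proof}
We take $\ell_2$ general with respect to $Y$, so that $Y\notin\ell_2^\perp$.
Consider a pencil section $[p\rangle\cap\ell_1^\perp$, and let $a_i\subset b_i$ be
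the line and the solid of $V/p$ given by $\ell_i$. We require $a_2,b_2$ to be
general with respect to $a_1,b_1$. Then we require $a_3,b_3$ to be general with
respect to
\[
 a_1,\ a_2,\ b_1,\ b_2,\ a_1+a_2,\ b_1\cap b_2,\ a_1\cap b_2,\ a_2\cap b_1.
\]
Let $\{i,j,k\}=\{1,2,3\}$. Just one line meets $a_1,a_2,a_3$, since it has to pass
through the point $a_3\cap(a_1+a_2)$. Just one line in $b_k$ meets $a_i$ and
$a_j$. No line in $b_j\cap b_k$ meets $a_i$. Just one line lies in
$b_1\cap b_2\cap b_3$. By (\ref{quot}), at most five planes of the pencil section
remain.
\end{proof}

\begin{lem}\label{notrich}
A thin set is not $5$-rich.
\end{lem}
\begin{proof}
Consider a union of $s$ sets, each of the form (\ref{thin}) or dual to it, and put
$N=2s+2$. We first choose a general flag $x\subset Y_0\subset H_0$ consisting of a
point, a plane and a hyperplane. Next we choose $N$ distinct lines $A_i$ and $N$
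distinct solids $B_j$ with
\[
 x\subset A_i\subset Y_0\subset B_j\subset H_0 .
\]
Last we choose a general pencil $\ell=[A,B]$. We claim that the general choices can
be made so that each of our sets $\cC$ of the form (\ref{thin}) satisfies:
\begin{itemize}
\item[(i)] No element of $\cC\cap\ell^\perp$ contains $x$, lies in $H_0$, or
belongs to $\cE(Y_0)$.
\item[(ii)] For each $j$, at most two $Z\in\cC\cap\ell^\perp$ satisfy
$Z+B_j\ne V$.
\end{itemize}
Likewise, the sets of the dual form will satisfy (i), which is self-dual, and the
dual of (ii).

In $V/p$, the set $\cC$ consists of the lines meeting two distinct planes
$\pi_1,\pi_2$. We require that $p\not\subset H_0$, $p\not\subset B$, and that
$\ol x$ and $\ol Y_0$ be general with respect to $\pi_1$, $\pi_2$,
$\pi_1\cap\pi_2$ and $\pi_1+\pi_2$. Then no element of $\cC$ lies in $H_0$. The
lines of $\cC$ through $\ol x$ lie in the plane
$(\ol x+\pi_1)\cap(\ol x+\pi_2)$. A general $\ol A$ misses this plane, and a
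general $\ol B$ misses $\ol x$. An element of $\cC\cap\cE(Y_0)$ gives a line in
$\ol Y_0$, which must join the distinct points $\ol Y_0\cap\pi_1$ and
$\ol Y_0\cap\pi_2$. A general $\ol A$ misses this line, and a general $\ol B$ does
not contain it. By (\ref{quot}) we obtain (i).

The condition $Z+B_j\ne V$ means $\ol Z\subset\ol B_j$. The solid $\ol B_j$ meets
$\pi_1,\pi_2$ in lines $m_1,m_2$. These are distinct, because they meet $\ol Y_0$
in distinct points. We require $\ol A$ and $\ol B$ to be general with respect to
$\ol B_j$, $m_1$, $m_2$, $m_1\cap m_2$ and $m_1+m_2$. If $\ol Z$ meets $\ol A$,
then it contains the point $u=\ol A\cap\ol B_j$ and equals
$(u+m_1)\cap(u+m_2)$. If $\ol Z\subset\ol B$, then it joins the distinct points
$\ol B\cap m_1$ and $\ol B\cap m_2$. This proves (ii).

Call $(i,j)$ {\em bad} if some $Z$ in one of the $s$ sets $\cC\cap\ell^\perp$
satisfies $Z\cap A_i\ne0$ and $Z+B_j\ne V$. By (i), such a $Z$ meets only one of
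the lines $A_i$, and dually for the solids $B_j$. So (ii) and its dual show that
at most $2sN$ pairs are bad. More than $N$ pairs remain. Among them there are two,
say $(1,2)$ and $(2,1)$, which differ in both entries.

Choose $Y_i\in[A_i,B_i]\setminus\{Y_0\}$ for $i=1,2$. Suppose that an element $Z$
of our union meets $Y_0,Y_1,Y_2$ and two planes of $\ell$. By (\ref{pencil}), for
each $i\in\{1,2\}$ we have $Z\cap A_i\ne0$ or $Z+B_i\ne V$. By (i), the first
alternative cannot hold for both $i$, and neither can the second. So $(1,2)$ or
$(2,1)$ is bad, a contradiction.
\end{proof}

\begin{lem}\label{neighbour}
Let $\cF$ be intersecting and $5$-rich. Then each $X\in\cF$ belongs to a pencil
$\ell$ with $\cF\subset\ell^\perp$.
\end{lem}
\begin{proof}
It suffices to find an element of $\cF$ that meets $X$ in a line. Assume there is
none. Then for $Z\in\cF\setminus\{X\}$ we have a point $x(Z)=Z\cap X$ and a
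hyperplane $h(Z)=Z+X$.

Take four lines $A_i\subset X$, no three concurrent, and four solids
$B_i\supset X$, no three in a hyperplane. Let $Y_i\in[A_i,B_i]\setminus\{X\}$. By
(\ref{pencil}), $Z$ meets $Y_i$ exactly if $x(Z)\subset A_i$ or
$B_i\subset h(Z)$. So each $Z\in\cF\setminus\{X\}$ that meets all $Y_i$ satisfies
\begin{equation}\label{six}
 x(Z)=A_i\cap A_j,\quad h(Z)=B_k+B_l,\quad\mbox{with }\{i,j,k,l\}=\{1,2,3,4\}.
\end{equation}
There are infinitely many such $Z$, since $\cF\cap\{Y_1,\dots,Y_4\}^\perp$ is
$1$-rich. Hence two of them, $Z_1\ne Z_2$, have the same point $x$ and the same
hyperplane $h$.

For each solid $S$ between $X$ and $h$, the subspaces $Z_1\cap S$ and $Z_2\cap S$
are lines through $x$ that do not lie in $X$. They coincide for at most one $S$.
Fix a solid $S_0$ between $X$ and $h$ such that they differ for all $S\ne S_0$.
For these $S$ they span a plane, which meets $X$ in a line $m(S)$ through $x$.

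Now let $Z\in\cF\setminus\{X\}$ with $S_0\not\subset h(Z)$, and put
$S=h(Z)\cap h$. As $Z\cap Z_i\subset S$, the line $Z\cap S$ meets $Z_1\cap S$ and
$Z_2\cap S$. So it passes through $x$ or lies in their plane. In both cases
\begin{equation}\label{m}
 x(Z)\subset m(h(Z)\cap h).
\end{equation}
Since $K$ is infinite, we can choose new solids $B_i$ such that no $B_k+B_l$
contains $S_0$. Then we can choose new lines $A_i$ such that no point
$A_i\cap A_j$ lies on one of the lines $m((B_k+B_l)\cap h)$. For this choice
(\ref{six}) contradicts (\ref{m}).
\end{proof}

\begin{thm}\label{class}
Each intersecting $5$-rich set $\cF$ of planes is contained in one of the sets
$[p\rangle$, $\langle H]$, $\cE(C)$, $\cH(p,S)$, $\cH^*(H,L)$.
\end{thm}
\begin{proof}
We first show that $\cF$ is covered by finitely many stars, dual stars and sets
$\cE(C)$. By Lemma \ref{neighbour}, $\cF\subset[A,B]^\perp$ for some pencil. By
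(\ref{pencil}) and duality, it suffices to cover those $Z\in\cF$ for which
$Z+B\ne V$. The planes in $B$ lie in one dual star. For each hyperplane
$h\supset B$, let $\cL_h$ be the set of lines $Z\cap B$ with $Z\in\cF$ and
$Z+B=h$. Lines from different sets $\cL_h$ meet.

At most three of the sets $\cL_h$ contain a pair of skew lines. Indeed, two such
pairs form a skew quadrilateral, and the only lines meeting its four sides are its
two diagonals. A third and a fourth pair would both consist of the diagonals,
which do not meet. The exceptional $h$ account for at most three dual stars. The
lines of all other sets $\cL_h$ meet mutually. So they pass through a point $p$ or
lie in a plane $C$, and the corresponding $Z$ belong to $[p\rangle$ or to
$\cE(C)$.

By Lemma \ref{notrich}, one of the covering sets intersects $\cF$ in a set that is
not thin. Up to duality there are two cases.

Let $\cF\cap[p\rangle$ be not thin. Then all $Z\in\cF$ with $p\not\subset Z$ span
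the same solid $S=Z+p$. If there is no such $Z$, then $\cF\subset[p\rangle$.
Otherwise the elements of $\cF\cap[p\rangle$ meet $S$ in at least a line, so
$\cF\subset\cH(p,S)$.

Let $\cF\cap\cE(C)$ be not thin, and assume that $X\in\cF\setminus\cE(C)$. If
$X\cap C$ is a point, then each $Z\in\cF\cap\cE(C)$ contains this point or lies in
the hyperplane $X+C$. If $X\cap C=0$, take a pencil $[A,B]$ through $X$ as in
Lemma \ref{neighbour}. If $Z\in\cE(C)$ meets $A$, then it lies in the hyperplane
$A+C$. Dually, if $Z+B\ne V$, then $Z$ contains the point $B\cap C$. In both
situations $\cF\cap\cE(C)$ lies in two pencil sections, a contradiction. So
$\cF\subset\cE(C)$.
\end{proof}

\section{Distant-preserving surjections}

We shall use \cite{BH3}, Theorem 4.4, which rests on Chow's theorem \cite{Cho}.
It states that, for $n\ge2$, a bijection $\cG\to\cG'$ is distant-preserving in
both directions exactly if it is induced by a semilinear bijection of $V$, or of
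the dual space of $V$, onto $V'$; in other words, by a collineation or a
correlation.

\begin{thm}\label{main}
Let $n\in\{2,3\}$ and let $K,K'$ be arbitrary fields. For a mapping
$\alpha:\cG\to\cG'$ the following statements are equivalent:
\begin{enumerate}
\item $\alpha$ is induced by a collineation or a correlation.
\item $\alpha$ is a distant-preserving surjection.
\item $\alpha$ is a bijection, and $\alpha$ and $\alpha^{-1}$ are
distant-preserving.
\end{enumerate}
\end{thm}
\begin{proof}
Only (b) $\Rightarrow$ (c) has to be shown. If $n=2$ and $x'$ is a point, then the
lines of $\cF(x')$ meet mutually. So they are concurrent or coplanar, and
Proposition \ref{good} applies. From now on let $n=3$.

If $K$ is finite, then so is $K'$. The converse holds too, as $\cG$ contains
$|K|+1$ mutually distant elements. Let the orders be $q$ and $q'$. Surjectivity
gives $q\ge q'$. The $q^n+1$ elements of a spread have mutually distant images,
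which gives $q\le q'$. So $\alpha$ is bijective, and (c) follows by counting
distant pairs. Hence we may assume that both fields are infinite.

For each point $x'$ of $V'$, the set $\cF(x')$ is intersecting and $5$-rich by
Lemma \ref{rich}. We fix a set $\cQ(x')\supset\cF(x')$ as in Theorem \ref{class}.
Its {\em centre} is the point $p$, the hyperplane $H$ or the plane $C$ that occurs
in its description. Any two points lie on a line, so Lemma \ref{rich}(a) gives:
\begin{equation}\label{three}
 \cQ(x')\cap\cQ(y')\mbox{ is $3$-rich for all points }x',y'.
\end{equation}

{\em Step 1. Let a plane $Y$ be general with respect to finitely many given
centres. Then for some point $x'\subset Y^\alpha$ the centre of $\cQ(x')$ is not
among them.}

Assume the contrary. For each $x'\subset Y^\alpha$ we have $Y\in\cQ(x')$. So the
centre of $\cQ(x')$ is not one of the given planes. If it is a given point $p$,
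then $p\not\subset Y$, whence
\[
 \cQ(x')=\cH(p,Y+p)\subset[p\rangle\cup\langle Y+p].
\]
The dual statement holds for a given hyperplane. Choose a pencil $\ell_1=[A,B]$
through $Y$ such that $B$ contains none of the given points and $A$ lies in none
of the given hyperplanes. Let $W_1\in\ell_1\setminus\{Y\}$. Then the planes $Z$ for
which $Z^\alpha$ meets $Y^\alpha$ and $W_1^\alpha$ lie in a finite union of pencil
sections.

Take $\ell_2,\ell_3$ as in Lemma \ref{finite}, and choose distinct planes
$W_2,W_3\in\ell_2$ and $W_4,W_5\in\ell_3$. Only finitely many planes of $V'$ meet
all of $Y^\alpha,W_1^\alpha,\dots,W_5^\alpha$. The plane $Y^\alpha$ is not one of
them, since $Y\notin\ell_2^\perp$. But by Lemma \ref{rich}(b) each point of
$Y^\alpha$ lies on one of them. So $Y^\alpha$ is covered by finitely many lines,
which is impossible.

{\em Step 2.} By Step 1 we can choose successively planes $Y_j$ and points
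$x_j'\subset Y_j^\alpha$, for $1\le j\le8$, such that the sets
$\cQ_j=\cQ(x_j')$ have distinct centres. Here $Y_j\in\cQ_j$. We take $Y_j$ general
with respect to all subspaces occurring in the descriptions of
$\cQ_1,\dots,\cQ_{j-1}$, and with respect to the intersection and the sum of any
two of them.

{\em At most one $\cQ_j$ is of the kind $\cE$.} Suppose that $\cQ_i=\cE(C_i)$ and
$\cQ_j=\cE(C_j)$ with $i<j$. As $Y_j$ misses $C_i$ and contains a line of $C_j$,
we have $\dim(C_i\cap C_j)\le1$. Each $Z\in\cQ_i\cap\cQ_j$ meets $C_i$ and $C_j$ in
two coplanar lines. So $C_i\cap C_j$ is a point $p$, and $Z$ is spanned by a line
of $C_i$ and a line of $C_j$, both through $p$. Fix one such plane $Z_0$, and
choose a plane $W$ which intersects the hyperplane $C_i+C_j$ in a line of $Z_0$ not
through $p$. Then $Z$ meets $W$ only if $Z\cap C_i=Z_0\cap C_i$ or
$Z\cap C_j=Z_0\cap C_j$. Hence $\cQ_i\cap\cQ_j\cap W^\perp$ lies in two pencils and
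is not $2$-rich. This contradicts (\ref{three}).

{\em At most two $\cQ_j$ are of the kind $\cH$.} Suppose that
$\cQ_i=\cH(p_i,S_i)$ and $\cQ_j=\cH(p_j,S_j)$ with $i<j$. Then $S_i\ne S_j$, since
$Y_j$ meets $S_i$ in a point and $S_j$ in at least a line. If
$p_j\not\subset S_i$, then
\[
 \cQ_i\cap\cQ_j\subset\langle S_i\cap S_j]\cup[p_i,S_j]\cup[p_i+p_j,S_i+p_j].
\]
These are linear sets of projective dimension at most $2$, which contradicts
(\ref{three}). So $p_j\subset S_i$, and by the same argument $p_i\subset S_j$. If
there were a third set $\cQ_k=\cH(p_k,S_k)$ with $k>j$, then the line $p_i+p_k$
would lie in $S_i\cap S_j\cap S_k$. The plane $Y_k$ contains $p_k$ or lies in
$S_k$, so it would meet this line. But $Y_k$ misses $S_i\cap S_j$, whose dimension
is at most $3$.

Dually, at most two $\cQ_j$ are of the kind $\cH^*$. So at least three of the eight
sets are stars or dual stars. Hence there are $i\ne j$ such that $\cQ_i,\cQ_j$ are
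two distinct stars or two distinct dual stars. Their intersection contains
$\cF(x_i'+x_j')$, and Proposition \ref{good} yields (c).
\end{proof}

For some fields there is no restriction on $n$.

\begin{prop}\label{closed}
Let $K$ be commutative and let $K'$ be finite or algebraically closed. Then the
statements of Theorem \ref{main} are equivalent for all $n\ge2$.
\end{prop}
\begin{proof}
The counting argument for finite fields given above works for every $n$. So let
$K'$ be algebraically closed and assume (b). Then $K$ is infinite. Fix $A'$ of
dimension $n-1$. The elements of $\cG'$ meeting $A'$ form a projective variety of
dimension $n^2-2$, and each $Y'^\perp$ is a hyperplane section in the Pl\"ucker
embedding. So this variety is $(n^2-2)$-rich, and so is its preimage $\cS$.

We take Zariski closures in the Grassmannian over an algebraic closure of $K$.
Given a non-empty subset of $\cG$, choose one of its elements on each component of
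its closure, and choose $Y$ distant to these. Intersecting the subset with
$Y^\perp$ lowers the dimension of the closure. Therefore the closure of $\cS$ has a
component $\cC$ of codimension at most $2$. Each $Y\in\cF(A')$ meets all elements
of $\cC$.

Take distinct $Y_1,Y_2,Y_3\in\cF(A')$. The hypersurfaces $Y_i^\perp$ are distinct
and irreducible, so $\cC$ has codimension $2$. The condition $\dim(Z\cap Y_i)\ge2$
has codimension $4$. Hence, for a general $Z\in\cC$, each $Z\cap Y_i$ is a point
and each $Z+Y_i$ is a hyperplane. The tangent space of $Y_i^\perp$ at $Z$ consists
of the linear maps $Z\to V/Z$ that send $Z\cap Y_i$ into $(Z+Y_i)/Z$. Its equation
is a decomposable tensor in $Z\otimes(V/Z)^*$. The three tensors vanish on the
tangent space of $\cC$, so they are linearly dependent. Hence two of them have
proportional first factors or proportional second factors.

After renumbering and dualizing, we may thus assume that all $Z\in\cC$ meet
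$A=Y_1\cap Y_2$. The elements meeting $A$ form an irreducible variety of
codimension $n+1-\dim A$. So $\dim A=n-1$ and $\cC$ is this variety. An element
which meets all of $\cC$ must then contain $A$. So $\cF(A')\subset[A\rangle$, and
Proposition \ref{good} applies.
\end{proof}

\section{Counterexamples}

Let $K_0$ be a commutative field and let $K'=K_0(T)$ be the field of rational
functions in a set $T$ of indeterminates. We write $E$ for the unit matrix. A
family of elements of $\cG'$ is called {\em generic} if its members are the row
spaces of matrices $(M_i,E)$ such that all entries of all $M_i$ are distinct
elements of $T$. The members of such a family are mutually distant.

The proof of the following bound adapts the normal bundle method which Clemens
\cite{Cle}, Ein \cite{Ein} and Voisin \cite{Voi} developed for subvarieties of
generic complete intersections. It is valid in every characteristic.

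\begin{prop}\label{generic}
If a generic family of $m$ elements has a transversal in $\cG'$, then
$2m\le n^2+2n-1$.
\end{prop}
\begin{proof}
We adjoin the unused indeterminates to $K_0$ and pass to the algebraic closure. In
this proof $V$ is a $2n$-dimensional space over that field, and $G$ is the
Grassmann variety of its $n$-dimensional subspaces. The transversal is a rational
map which assigns to $(Y_1,\dots,Y_m)\in G^m$ an element $Z\in G$ meeting each
$Y_i$. Let $j_i\ge1$ be the generic value of $\dim(Z\cap Y_i)$, and put
\[
 \cX=\{(Z,L_1,Y_1,\dots,L_m,Y_m)\mid Z,Y_i\in G,\ L_i\subset Z\cap Y_i,\
 \dim L_i=j_i\}.
\]
Choosing $Z$, then the $L_i$, then the $Y_i$ exhibits $\cX$ as an iterated
Grassmann bundle. So $\cX$ is smooth and projective. We use the letters $Z,L_i,Y_i$
also for the tautological bundles. The relative tangent bundle of the projection
to $Z$ is a direct sum of bundles $\cK_i$ of rank $n^2-j_i^2$, with exact sequences
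\begin{equation}\label{K}
 0\to\Hom(Y_i/L_i,V/Y_i)\to\cK_i\to\Hom(L_i,Z/L_i)\to0 .
\end{equation}
The differential of the projection to $Y_i$ maps $\cK_i$ to $\Hom(Y_i,V/Y_i)$, with
kernel $\Hom(L_i,(Z\cap Y_i)/L_i)$ at each point. So this map is injective wherever
$L_i=Z\cap Y_i$.

Putting $L_i=Z\cap Y_i$ gives a rational section $\sigma$ of $\cX\to G^m$. It is
defined on an open set $U$ whose complement has codimension at least $2$. The
cokernel $\cN$ of $d\sigma:T_U\to\sigma^*T_\cX$ is a vector bundle of rank
\[
 r=n^2-\sum_i j_i^2\le n^2-m .
\]
The group $\GL(V)$ acts on $\cX$, and its Lie algebra maps onto each tangent space
of $G$. Hence $\cN$ is a quotient of $\cO^{4n^2}\oplus\bigoplus_i\sigma^*\cK_i$. So
there is a set $I$ of at most $r$ indices such that
\[
 \cK:=\cO^{4n^2}\oplus\bigoplus_{i\in I}\sigma^*\cK_i\longrightarrow\cN
\]
is surjective at the generic point. If $|I|=m$, then $2m\le n^2$ and we are done.

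Otherwise fix $k\notin I$. Let $Y_k$ run through a pencil and keep all other $Y_i$
constant. A general translate of this curve under $\GL(V)^m$ lies in $U$ and meets
any prescribed dense open set. We restrict all bundles to such a translate, which
is a projective line. On it, $Y_k$ has degree $-1$, the other $Y_i$ are trivial,
and $Z$ has some degree $-d\le0$. In (\ref{K}) the contributions of $\deg L_i$
cancel, and we get
\[
 \deg\cK_i=-j_id\quad(i\ne k),\qquad \deg\cK_k=2n-j_k-j_kd .
\]
The bundle $\Hom(Z,V/Z)$ has degree $2nd$, and $T_U$ has degree $2n$. Consequently
\[
 \deg\cN=\Big(2n-\sum_{i}j_i\Big)d-j_k .
\]
On the other hand, for $i\in I$ the bundle $\cK_i$ is a subsheaf of the trivial
bundle $\Hom(Y_i,V/Y_i)$. So each subsheaf of $\cK$ has degree at most $0$.
Applying this to the kernel of $\cK\to\cN$ gives
\[
 \deg\cN\ge\deg\cK=-d\sum_{i\in I}j_i .
\]
Thus $(2n-\sum_{i\notin I}j_i)\,d\ge j_k>0$. It follows that $m-|I|\le2n-1$, and so
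$m\le2n-1+r\le2n-1+n^2-m$.
\end{proof}

\begin{thm}\label{counter}
Let $n\ge4$, let $K$ be algebraically closed, and let $K'=K_0(T)$ with
$|K_0|\le|T|=|K|$. Then there is a distant-preserving bijection $\cG\to\cG'$ whose
inverse is not distant-preserving.
\end{thm}
\begin{proof}
Put $c=n^2-n-1$ and fix a point $p$ of $V$. The star $[p\rangle$ is a projective
variety of dimension $c+1$, and each $Y^\perp$ is a hyperplane section. So any set
of at most $c$ elements of $\cG$ has $|K|$ transversals in $[p\rangle$.

Let $\cB'\subset\cG'$ be a generic family of cardinality $|K|$. Since $n\ge4$, we
have $2(c+1)>n^2+2n-1$. By Proposition \ref{generic}, each element of $\cG'$ meets
at most $c$ members of $\cB'$.

We construct a bijection $\beta:\cG'\to\cG$ by transfinite recursion. Enumerate
$\cG'$ as $(X_\xi')$ and $\cG$ as $(Z_\xi)$, where $\xi$ runs through the ordinals
below the cardinal $|K|$. Each stage assigns finitely many values, so fewer than
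$|K|$ elements have been used before any given stage. At stage $\xi$ we do the
following.
\begin{itemize}
\item[(i)] To each member of $\cB'$ which meets $X_\xi'$ and has no image yet, we
assign an unused element of $\cG$. If $X_\xi'\in\cB'$, this takes care of $X_\xi'$
itself.
\item[(ii)] If $X_\xi'\notin\cB'$, we assign to it an unused element of $[p\rangle$
that meets the images of all members of $\cB'$ which meet $X_\xi'$.
\item[(iii)] If $Z_\xi$ is still unused, we assign it to a member of $\cB'$ that has
no image yet.
\end{itemize}
The resulting mapping $\beta$ is bijective. Suppose that $X'\ne Y'$ meet. They are
not both in $\cB'$. If one of them is in $\cB'$, their images meet by (ii). If
neither is, both images contain $p$. So $\beta^{-1}$ is distant-preserving. But the
row spaces of $(E,0)$ and $(0,E)$ are distant, and both their $\beta$-images contain
$p$.
\end{proof}

\begin{rem}
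The same proof works with $\dim V=2n$ and $\dim V'=2n'$ whenever
$n'(n'+2)\le2n(n-1)$. The pairs $(n,n')=(3,2)$ and $(7,8)$ show that a
distant-preserving bijection may lower or raise the size of the matrices.
\end{rem}

\section{An application}

We return to the rings $R$ and $R'$, and identify the point $R(M,N)$ of $\PP(R)$
with the row space of $(M,N)$. Then $\GL_2(R)=\GL_{2n}(K)$. Let $F\subset R$ be a
subfield containing $E$. The {\em standard chain} consists of $R(E,0)$ and the
points $R(M,E)$ with $M\in F$. Its images under $\GL_2(R)$ are the chains of the
generalized chain geometry $\Sigma(F,R)$ of \cite{BH0}. Two distinct points are
distant exactly if they lie on a common chain. Let $F'\subset R'$ be given
similarly.

By a {\em morphism} we mean a mapping $\PP(R)\to\PP(R')$ that takes each chain
injectively into a chain. For bijections this is the notion used in \cite{BH2}. A
morphism is {\em fundamental} if it takes the standard chain into the standard
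chain and the {\em base points} $R(E,0)$, $R(0,E)$, $R(E,E)$ to the corresponding
points of $\PP(R')$. The group $\GL_2(R')$ is transitive on the chains with three
distinct marked points (\cite{BH0}, Theorem 2.3). So every morphism is a
fundamental one followed by a projectivity.

An isomorphism or an antiisomorphism $\varphi:R\to R'$ gives a mapping
$\ol\varphi:\PP(R)\to\PP(R')$, defined respectively by
\begin{align*}
 R(M,N)&\mapsto R'(M^\varphi,N^\varphi),\\
 R(M,N)&\mapsto\{(X,Y)\in R'^2\mid XN^\varphi=YM^\varphi\}.
\end{align*}
With Theorem \ref{main} at hand, the argument of \cite{BH2}, Theorem 5.3, gives the
following.

\begin{thm}\label{chains}
Let $n\in\{2,3\}$, and let $K,K',F,F'$ be arbitrary. The fundamental surjective
morphisms $\Sigma(F,R)\to\Sigma(F',R')$ are the mappings $\ol\varphi$, where
$\varphi:R\to R'$ is an isomorphism or an antiisomorphism with
$F^\varphi\subset F'$. In particular, every surjective morphism is bijective.
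\end{thm}
\begin{proof}
The isomorphisms $R\to R'$ are the mappings $M\mapsto P^{-1}M^\kappa P$, where
$\kappa:K\to K'$ is an isomorphism and $P\in\GL_n(K')$. The antiisomorphisms are the
mappings $M\mapsto P^{-1}(M^\kappa)^{\mathrm T}P$, where $\kappa$ is an
antiisomorphism. For $P=E$, the mapping $\ol\varphi$ is induced by a collineation or
a correlation, respectively, with associated mapping $\kappa$, and it preserves the
base points. For arbitrary $P$ it is followed by $\diag(P,P)$.

Every collineation or correlation is one of those with $P=E$, followed by an element
of $\GL_{2n}(K')$. Such an element fixes the base points exactly if it has the form
$\diag(P,P)$. So the $\ol\varphi$ are just the mappings in Theorem \ref{main}(a)
which preserve the base points. Morphisms are distant-preserving, so every
fundamental surjective morphism is some $\ol\varphi$.

In both cases $\ol\varphi$ sends $R(M,E)$ to $R'(M^\varphi,E)$. Hence it maps the
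standard chain into the standard chain exactly if $F^\varphi\subset F'$. It then maps
every chain into a chain, because a collineation or correlation transforms the
projective collineations of $V$ into those of $V'$.
\end{proof}

The bound on $n$ is sharp, even for ordinary chain geometries and bijective
morphisms.

\begin{exa}\label{GF2}
Let $n\ge4$, let $K$ be the algebraic closure of $\GF(2)$, let
$K'=\GF(2)(t_1,t_2,\dots)$, and let $F=F'=\GF(2)$. The chains are the triples of
mutually distant points. So Theorem \ref{counter} provides a bijective morphism
$\Sigma(F,R)\to\Sigma(F',R')$, and after applying a projectivity we may assume it to
be fundamental. It is not of the form $\ol\varphi$, since $R$ and $R'$ are neither
isomorphic nor antiisomorphic.
\end{exa}

\end{document}
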